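\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Corollary}{Corollary}
\theoremstyle{remark}
\newtheorem{Remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\cE}{\mathcal E}
\newcommand{\cT}{\mathcal T}
\newcommand{\cR}{\mathcal R}
\newcommand{\cI}{\mathcal I}
\newcommand{\cO}{\mathcal O}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}

\title[Monotone stochastic equations with skew-symmetric noise]{Pathwise existence and strong convergence for monotone stochastic equations with skew-symmetric multiplicative noise}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
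We prove pathwise existence, uniqueness and stability in $C([0,T];H)$ for
$dX+A(t)X\,dt\ni\sum_jB_jX\circ d\beta_j$, where $A(t)$ is the sum of a subdifferential and a monotone operator and the $B_j$ generate a unitary flow on the Hilbert space $H$. The $B_j$ need not commute, with each other or with $A$, and the potential need not be coercive. This gives well-posedness and almost sure Wong--Zakai convergence for the total variation flow with arbitrary smooth incompressible transport noise. On the torus the same holds for every finite convex integrand, with no growth condition. We also show that the abstract existence and convergence theorems of Barbu, Brze\'zniak, Hausenblas and Tubaro, stated for potentials of $(p_1,p_2)$-growth, hold in a stronger form if $p_1=p_2$ and fail for every pair $p_1<p_2$.
\end{abstract}
\maketitle

\section{Introduction}

This paper concerns the Stratonovich equation
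\begin{equation}\label{spde}
dX+A(t)X\,dt\ni\sum_{j=1}^NB_jX\circ d\beta_j,\quad t\in[0,T],\qquad X(0)=x,
\end{equation}
in a real Hilbert space $H$. The $\beta_j$ are independent Brownian motions on a filtered probability space with the usual conditions, and the $B_j$ are skew-symmetric, in general unbounded, operators. The drift is $A(t)=\partial\psi(t,\cdot)+F(t)$, with $\psi$ convex and $F$ monotone. A forcing term is counted as part of $F$.

We take as given the flow $U$ of the linear equation ($A=0$). This is an adapted, strongly continuous family of unitary operators such that, for $e$ in a dense space $\mathcal S$ of test vectors,
\begin{equation}\label{flow}
U(t)^*e=e-\sum_j\int_0^tU^*B_je\,d\beta_j+\tfrac12\sum_j\int_0^tU^*B_j^2e\,ds .
\end{equation}
For commuting generators, $U(t)=e^{\sum_j\beta_j(t)B_j}$. For divergence free transport operators $B_j=b_j\cdot\nabla$, commuting or not, $U(t)$ is composition with the inverse of a stochastic flow. The substitution $X=Uy$ turns \eqref{spde} into the random equation
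\begin{equation}\label{rde}
y'+\partial\varphi(t,y)+M(t)y\ni0,\qquad y(0)=x,
\end{equation}
where
\begin{equation}\label{transf}
\varphi(t,z)=\psi(t,U(t)z),\qquad M(t)=U(t)^{-1}F(t)U(t).
\end{equation}
Replacing $\beta$ by smooth paths $\beta^n$ and $A$ by $A_n$ leads to flows $U_n$ and to equations of the same form with data $\varphi_n,M_n$.

The substitution is of Doss--Sussmann type. It was used for linear equations in \cite{BCF} and for rough conservation laws in \cite{FG}. Barbu, Brze\'zniak, Hausenblas and Tubaro \cite{BBHT} applied it to \eqref{spde} with commuting noise and a subgradient drift on a reflexive space $V\subset H$, assuming
\begin{equation}\label{pq}
\gamma_1+\alpha_1\|z\|_V^{p_1}\le\psi(t,z)\le\gamma_2+\alpha_2\|z\|_V^{p_2},\qquad1<p_1\le p_2<\infty,
\end{equation}
and a symmetry condition on $\psi$. They state existence, uniqueness and weak convergence of the approximations. They leave open the case of monotone demicontinuous drifts and the case $p_1=1$ of the total variation flow. For related results see \cite{BR,BBT}, and for Wong--Zakai theorems in coercive variational settings see \cite{KKM} and its references.

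The total variation flow with transport noise was later solved under geometric restrictions. Ciotir and T\"olle \cite{CT} treat commuting Killing fields with Neumann conditions, under a convexity assumption on the domain. Munteanu and R\"ockner \cite{MR} treat Dirichlet conditions on convex domains, with groups $e^{sB_j}$ that commute with each other and with the Laplacian. T\"olle \cite{T} works on the torus under a curvature condition and a commutator condition, with radial doubling integrands of at most quadratic growth; he also mentions flows of diffeomorphisms as a way around commutation.

Our main results, Theorems \ref{exist} and \ref{conv}, give existence, uniqueness and strong convergence for \eqref{rde} whenever the energy of a path can be recovered from its time averages. We verify this condition in three situations.
\begin{itemize}
\item Under \eqref{pq} with $p_1=p_2$ (Theorem \ref{gelfand}). Compared with \cite{BBHT}, the convergence becomes strong, the drift need not be a subgradient, and symmetry and commutativity are dropped.
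\item For the total variation flow and other doubling integrands on any bounded open set (Theorem \ref{domain}). None of the geometric restrictions of \cite{CT,MR,T} is needed.
\item For all finite convex integrands on the torus, measurable in time (Theorem \ref{torus}).
\end{itemize}
One would like an abstract theorem for the whole range \eqref{pq}. Theorem \ref{counter} shows that there is none: the statements of \cite{BBHT} fail whenever $p_1<p_2$.

Several ingredients are borrowed. Weak variational inequalities, and uniqueness by testing with a regularized midpoint, go back to Lions and Brezis \cite{L,Br72}; see also \cite{LT,BDM} and, for time dependent integrands, \cite{SS}. The use of spatial smoothing against rough time dependence appears in \cite{BGS}, and the commutator in Section \ref{sec:torus} is of DiPerna--Lions type \cite{DL}. The point of our argument is that a single averaging lemma gives both uniqueness and strong convergence. No higher order estimates are needed, and those estimates were the source of the geometric restrictions above.

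\subsection*{Notation}
$H$ is separable, with norm $|\cdot|$ and scalar product $(\cdot,\cdot)$. $V$ is a separable reflexive Banach space with norm $\|\cdot\|$, densely and continuously embedded in $H$; the choice $V=H$ is allowed. The pairing of $V'$ and $V$ is $\la\cdot,\cdot\ra$. We fix $1<p<\infty$ and put $p'=p/(p-1)$. We write $L^p(V)$ for $L^p(0,T;V)$, and similarly for other spaces, and $r^+=\max(r,0)$. The standard facts that we use are collected in the Appendix.

\section{The main results}

The hypotheses on \eqref{rde} are imposed for fixed $\omega$, and all constants may depend on $\omega$.

\medskip\noindent\textbf{(i)} \emph{$\varphi\colon[0,T]\times V\to[0,\infty]$ is measurable, and convex and lower semicontinuous in the second variable. $M(t)\colon V\to V'$ is monotone and hemicontinuous, and $t\mapsto M(t)z$ is measurable for each $z$.}

\medskip\noindent\textbf{(ii)} \emph{There are $\alpha,C>0$ and $h\in L^1(0,T)$ such that $\varphi(t,0)\le h(t)$ and, for all $z\in V$,}
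\begin{gather*}
\varphi(t,z)+\la M(t)z,z\ra\ge\alpha\|z\|^p-C|z|^2-h(t),\\
\|M(t)z\|_{V'}\le h(t)^{1/p'}+C(\|z\|^{p-1}+|z|).
\end{gather*}

If $M=0$ one may take $V=H$ and $p=2$. Then (ii) only says that $\varphi(\cdot,0)$ is integrable.

Let $\Lambda(t)$ be the part of $\partial\varphi(t,\cdot)+M(t)$ in $H$. That is, for $\eta\in H$ and $w\in V$, we have $\eta\in\Lambda(t)w$ if $\varphi(t,w)<\infty$ and
\begin{equation}\label{Lambda}
(\eta,v-w)\le\varphi(t,v)-\varphi(t,w)+\la M(t)w,v-w\ra\qquad\forall v\in V.
\end{equation}
By the Appendix, $\Lambda(t)$ is maximal monotone. With $J_\lambda(t)=(I+\lambda\Lambda(t))^{-1}$, the Yosida equation
\begin{equation}\label{yosida}
y_\lambda'+\lambda^{-1}\big(y_\lambda-J_\lambda(t)y_\lambda\big)=0,\qquad y_\lambda(0)=x,
\end{equation}
has a unique solution in $W^{1,2}(H)$.

Let $\cE$ be the set of bounded measurable paths $y\colon[0,T]\to H$ with $y\in L^p(V)$ and $\int_0^T\varphi(t,y)\,dt<\infty$. The \emph{test paths} are the elements of $\cT=\cE\cap W^{1,2}(H)$. For $y\in\cE$ and $v\in\cT$ put
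\[
\cI(\tau;y,v)=\tfrac12|x-v(0)|^2+\int_0^\tau\Big[(v',v-y)+\la M(t)v,v-y\ra+\varphi(t,v)-\varphi(t,y)\Big]dt .
\]
A path $y\in\cE\cap C([0,T];H)$ with $y(0)=x$ is a \emph{variational solution} of \eqref{rde} if
\begin{equation}\label{VI}
\tfrac12|y(\tau)-v(\tau)|^2\le\cI(\tau;y,v)\qquad\forall\tau\in[0,T],\ v\in\cT.
\end{equation}
We then call $X=Uy$ a variational solution of \eqref{spde}. The process $Z=Uv$ solves the linear equation with forcing $Uv'$. So, for $M=0$, \eqref{VI} is the pathwise stochastic variational inequality used in \cite{MR}.

The last hypothesis excludes a Lavrentiev gap in time. It involves the backward averages $y_\delta(t)=\delta^{-1}\int_{t-\delta}^ty(s)\,ds$.

\medskip\noindent\textbf{(iii)} \emph{There are a closed convex set $K\subset H$ containing $0$ and invariant under all $J_\lambda(t)$, a set $V_0\subset V$ dense in $H$, and a family $\cR\subset L(H)\cap L(V)$ of symmetric operators with $0\le R\le I$, with the following properties. The constant paths $Rz$, $R\in\cR$, $z\in V_0$, lie in $\cE$. If $y\in\cE$ is $K$-valued and is extended to $t<0$ by some $z\in V_0$, then there are $\delta_k\downarrow0$ and $R_k\in\cR$, with $R_k\to I$ strongly on $V$, such that}
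\begin{equation}\label{nogap}
\int_0^T\big(\varphi(t,R_ky_{\delta_k}(t))-\varphi(t,y(t))\big)^+dt\longrightarrow0 .
\end{equation}

Except in Section \ref{sec:torus}, we use only $K=H$ and $\cR=\{I\}$. We denote by $\cT_\cR$ the set of test paths of the form $Ru$ with $R\in\cR$ and $u\in W^{1,2}(H)\cap L^p(V)$.

\begin{Theorem}\label{exist}
Assume {\rm(i)--(iii)}. For each $x\in K$, equation \eqref{rde} has exactly one $K$-valued variational solution $y$, and $y_\lambda\to y$ in $C([0,T];H)$ as $\lambda\to0$. The maps $x\mapsto y(t)$ are nonexpansive. If $\varphi$ and $M$ are progressively measurable, so is $y$.
\end{Theorem}

Next let $(\varphi_n,M_n)$ satisfy (i)--(iii) with the same $V,p,\alpha,C,K$, and with $\sup_n\|h_n\|_{L^1}<\infty$. The convergence of the data is understood as follows.

\medskip\noindent\textbf{(iv)} \emph{For a.e.\ $t$, weak convergence $z_n\rightharpoonup z$ in $V$ implies $\varphi(t,z)\le\liminf\varphi_n(t,z_n)$. For each $v\in\cT_\cR$,}
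\[
\int_0^T\big(\varphi_n(t,v)-\varphi(t,v)\big)^+dt\to0,\qquad M_nv\to Mv\ \text{ in }L^{p'}(V').
\]

\begin{Theorem}\label{conv}
Assume {\rm(i)--(iv)}, and let $x_n\to x$ in $H$ with $x_n\in K$. Then the corresponding solutions satisfy
\[
y_n\to y\ \text{ in }C([0,T];H),\qquad\varphi_n(\cdot,y_n)\to\varphi(\cdot,y)\ \text{ in }L^1(0,T).
\]
If $U_n(t)z\to U(t)z$ in $H$ uniformly in $t$ for each $z\in H$, then $U_ny_n\to Uy$ in $C([0,T];H)$.
\end{Theorem}

Under a matching upper bound, (iii) is automatic and the solution is a strong one.

\begin{Theorem}\label{gelfand}
Assume {\rm(i)}, {\rm(ii)} and
\begin{equation}\label{upper}
\varphi(t,z)\le C\|z\|^p+h(t).
\end{equation}
Then {\rm(iii)} holds with $K=H$ and $\cR=\{I\}$. The variational solution is the unique $y\in L^p(V)\cap W^{1,p'}(V')$ that satisfies \eqref{rde} for a.e.\ $t$.

Suppose in addition that $\varphi,M$ are given by \eqref{transf} with progressively measurable $\psi,F$, that $U(t)^{\pm1}$ are bounded on $V$ uniformly in $t$, and that $\mathcal S\subset V$. Then $X=Uy$ and $\eta=-Uy'$ satisfy $\eta\in A(t)X$ a.e.\ and, for $e\in\mathcal S$,
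\begin{equation}\label{ito}
(X(t),e)=(x,e)-\int_0^t\la\eta,e\ra\,ds+\tfrac12\sum_j\int_0^t(X,B_j^2e)\,ds-\sum_j\int_0^t(X,B_je)\,d\beta_j .
\end{equation}
\end{Theorem}

\begin{Remark}\label{compare}
This covers equation (1.2) of \cite{BBHT} for $p_1=p_2=p$, including time dependent $B_j$, when the groups $e^{sB_j(t)}$ are locally uniformly bounded on $V$, as the proofs there also require. In the notation of that paper, take $\varphi(t,z)=\psi(t,e^{\sum\beta_jB_j(t)}z)-\gamma_1$ and $M(t)z=\Gamma(t)z-g(t)$. The operator $\Gamma(t)\in L(V,H)$ is skew-symmetric, so $\|\Gamma(t)z\|_{V'}\le C|z|$.

The convergence proof there rests on the pointwise convergence of $\varphi_n$ and of the conjugates $\varphi_n^*$. With uniform constants in \eqref{upper}, this implies the conditions on $\varphi_n$ in (iv). The first follows from $\varphi_n(t,z_n)\ge\la\zeta,z_n\ra-\varphi_n^*(t,\zeta)$, and the second from dominated convergence. The condition on $M_n$ holds if $g_n\to g$ in $L^{p'}(V')$ and $\Gamma_n\to\Gamma$ strongly and boundedly.
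\end{Remark}

The equality of the two exponents cannot be relaxed.

\begin{Theorem}\label{counter}
Let $1<p_1<p_2<\infty$. There are Hilbert spaces $V\subset H$, skew-adjoint operators $B_1,B_2\in L(V,H)$ generating commuting groups of isometries of $H$ and $V$, an even convex $\psi\in C^1(V)$ with
\[
\|z\|^{p_1}\le\psi(z)\le C(1+\|z\|^{p_2}),
\]
a vector $x\in V$, and an absolutely continuous path $\beta\colon[0,T]\to\R^2$ for some $T>0$, such that the equation
\begin{equation}\label{det}
X'+\psi'(X)=\dot\beta_1B_1X+\dot\beta_2B_2X,\qquad X(0)=x,
\end{equation}
has the following properties.
\begin{enumerate}
\item[(a)] It has no weak or variational solution in $L^{p_1}(V)\cap C([0,T];H)$.
\item[(b)] There are $C^1$ paths $\beta^n\to\beta$, converging uniformly, whose weak solutions $X^n$ do not converge weakly in $L^1(H)$.
\end{enumerate}
\end{Theorem}

A \emph{weak solution} here is a weakly continuous $X\in L^{p_1}(V)\cap L^\infty(H)$ with $\psi'(X)\in L^1(V')$ that satisfies \eqref{det} in $V'$-valued distributions.

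Theorem \ref{counter} contradicts Theorem 2.4 of \cite{BBHT} (we use the numbering of the arXiv version). Now put $U=e^{\beta_1B_1+\beta_2B_2}$ and define $U_n$ likewise. The potentials $\psi(U(t)\,\cdot)$ and $\psi(U_n(t)\,\cdot)$ satisfy the hypotheses of Theorems 2.1--2.3 of that paper with zero noise coefficients. So those theorems also fail for every $p_1<p_2$. The same example shows that (iii) cannot be omitted from Theorem \ref{exist}.

\begin{Corollary}\label{rds}
Let $\psi$ and $F$ be independent of $(t,\omega)$, and let $U$ be a cocycle over a measure preserving flow on $\Omega$. If {\rm(i)--(iii)} hold with $K=H$ for all $\omega$ and $T$, then $x\mapsto X(t)$ defines a random dynamical system of nonexpansive maps of $H$.
\end{Corollary}

\begin{Remark}
Two cases are not decided here. The driver in Theorem \ref{counter} is not Brownian, so the abstract equation with $p_1<p_2$, a time independent potential and Brownian noise is not settled. On domains with boundary we need the doubling condition \eqref{doubling}, which we remove only on the torus.
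\end{Remark}

\section{Proofs}

\noindent\emph{Proof of Theorem \ref{exist}.} We use three lemmas. The first says that every path of finite energy, whether or not it is a solution, is closely followed by a test path.

\begin{Lemma}\label{follow}
Let $y\in\cE$ be $K$-valued and let $0<\eps<1$. There is $v\in\cT_\cR$ with
\[
\sup_\tau\cI(\tau;y,v)\le\eps,\qquad\|v-y\|_{L^p(V)}\le\eps,\qquad\sup_t|v|\le\sup_t|y|+|x|+1 .
\]
\end{Lemma}

\begin{proof}
Choose $z\in V_0$ with $|z-x|^2\le\eps$, and extend $y$ by $z$ for $t<0$. Fix $R\in\cR$ and $\delta>0$, and put $v=Ry_\delta$ and $q(a)=(Ra,a)$. Then $v(0)=Rz$ and $v'(t)=\delta^{-1}R(y(t)-y(t-\delta))$.

Since $q\ge0$, we have $(R(a-b),a)\ge\frac12q(a)-\frac12q(b)$. Together with Jensen's inequality this gives
\[
\int_0^\tau(v',y)\,dt\ge\frac1{2\delta}\int_{\tau-\delta}^\tau q(y)\,dt-\tfrac12q(z)\ge\tfrac12q(y_\delta(\tau))-\tfrac12q(z).
\]
On the other hand, $\int_0^\tau(v',v)\,dt=\frac12|Ry_\delta(\tau)|^2-\frac12|Rz|^2$. As $0\le R\le I$, we have $|Ra|^2\le q(a)$. Therefore
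\begin{equation}\label{sign}
\int_0^\tau(v',v-y)\,dt\le\tfrac12\big((Rz,z)-|Rz|^2\big)\qquad\forall\tau\in[0,T].
\end{equation}

Now take $v_k=R_ky_{\delta_k}$ from (iii). The right side of \eqref{sign} tends to $0$, and $\frac12|x-v_k(0)|^2\to\frac12|x-z|^2\le\eps/2$. The $R_k$ are uniformly bounded on $V$, so $v_k\to y$ in $L^p(V)$. Also $\sup|v_k|\le\max(\sup|y|,|z|)$. By (ii), $Mv_k$ is bounded in $L^{p'}(V')$, and so $\int_0^T|\la Mv_k,v_k-y\ra|\,dt\to0$. By \eqref{nogap}, $v=v_k$ has the required properties for large $k$.
\end{proof}

\begin{Lemma}\label{unique}
Two $K$-valued paths $y^1,y^2\in\cE$ that satisfy \eqref{VI} for all $v\in\cT_\cR$ are equal.
\end{Lemma}

\begin{proof}
Apply Lemma \ref{follow} to $\bar y=\frac12(y^1+y^2)$. Since $\cI$ is concave in $y$,
\[
\tfrac14|y^1(\tau)-y^2(\tau)|^2\le\sum_{i=1}^2\tfrac12|y^i(\tau)-v(\tau)|^2\le2\,\cI(\tau;\bar y,v)\le2\eps .\qedhere
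\]
\end{proof}

\begin{Lemma}\label{main}
Under the assumptions of Theorem \ref{conv}, let $\lambda_n\to0$. Let $u_n$ solve \eqref{yosida} with data $\varphi_n,M_n,x_n,\lambda_n$, and put $\eta_n=-u_n'$ and $w_n=u_n-\lambda_n\eta_n$. Then $u_n$ converges in $C([0,T];H)$ to a $K$-valued path $y\in\cE$ that satisfies \eqref{VI} for all $v\in\cT_\cR$. Moreover,
\begin{equation}\label{energies}
\varphi_n(\cdot,w_n)\to\varphi(\cdot,y)\ \text{ in }L^1(0,T),\qquad\lambda_n\int_0^T|\eta_n|^2dt\to0 .
\end{equation}
\end{Lemma}

\begin{proof}
By Lemma \ref{unique} the limit is determined, so we may pass to subsequences.

\emph{Step 1: bounds.} We have $\eta_n\in\Lambda_n(t)w_n$ and $u_n(t)\in K$. Taking $v=0$ in \eqref{Lambda} and using (ii) gives
\[
\tfrac12\tfrac d{dt}|u_n|^2+\lambda_n|\eta_n|^2+\alpha\|w_n\|^p\le2h_n+C|w_n|^2\le2h_n+2C|u_n|^2+2C\lambda_n^2|\eta_n|^2 .
\]
Once $\lambda_n\le1/(4C)$, Gronwall's lemma bounds $\sup|u_n|$, $\lambda_n\int|\eta_n|^2$ and $\int\|w_n\|^p$. In particular $w_n-u_n\to0$ in $L^2(H)$, and we may assume that this convergence holds a.e.

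For $v\in W^{1,2}(H)\cap L^p(V)$, inequality \eqref{Lambda} and the monotonicity of $M_n$ give
\begin{equation}\label{basic}
\tfrac12\tfrac d{dt}|u_n-v|^2+\lambda_n|\eta_n|^2+\varphi_n(t,w_n)\le(v',v-u_n)+\varphi_n(t,v)+\la M_nv,v-w_n\ra .
\end{equation}
The choice $v=0$ bounds $\int\varphi_n(t,w_n)\,dt$.

\emph{Step 2: a weak limit at every time.} Take $v\equiv Rz$ with $R\in\cR$ and $z\in V_0$, or $v\equiv0$. The right side of \eqref{basic} is then bounded in $L^1(0,T)$, by (ii), (iv) and Step 1. Thus the functions $|u_n-v|^2$ are uniformly bounded and have uniformly bounded positive variation. It follows that $(u_n,Rz)$ is bounded in $BV(0,T)$.

The vectors $Rz$ are dense in $H$. By Helly's theorem and a diagonal argument, we may assume that $u_n(t)\rightharpoonup y(t)$ in $H$ for every $t$. The path $y$ is bounded, measurable and $K$-valued, and $w_n\rightharpoonup y$ in $L^p(V)$.

Let $\eps>0$. For a.e.\ $t$, any subsequence of $w_n(t)$ that is bounded in $V$ converges weakly in $V$ to $y(t)$. So (iv) gives
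\[
\liminf_n\big[\varphi_n(t,w_n(t))+\eps\|w_n(t)\|^p\big]\ge\varphi(t,y(t)).
\]
Fatou's lemma shows that $y\in\cE$. By dominated convergence, $\int(\varphi(t,y)-\varphi_n(t,w_n)-\eps\|w_n\|^p)^+dt\to0$. Since $\eps$ is arbitrary,
\begin{equation}\label{lower}
\int_0^T\big(\varphi(t,y)-\varphi_n(t,w_n)\big)^+dt\to0 .
\end{equation}

\emph{Step 3: strong convergence.} Fix $v\in\cT_\cR$. By dominated convergence, $\int_0^T|(v',y-u_n)|\,dt\to0$. By (iv), $\int_0^T|\la M_nv-Mv,v-w_n\ra|\,dt\to0$. The functions $\tau\mapsto\int_0^\tau\la Mv,y-w_n\ra\,dt$ tend to $0$ pointwise and are equicontinuous by H\"older's inequality, so they tend to $0$ uniformly. Integrating \eqref{basic} and using (iv) and \eqref{lower}, we obtain
\begin{equation}\label{key}
\tfrac12|u_n(\tau)-v(\tau)|^2+\int_0^\tau\Big[\lambda_n|\eta_n|^2+\big|\varphi_n(t,w_n)-\varphi(t,y)\big|\Big]dt\le\cI(\tau;y,v)+o(1),
\end{equation}
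uniformly in $\tau$.

By Lemma \ref{follow}, $v$ can be chosen so that $\sup_\tau\cI(\tau;y,v)$ is as small as we wish. Hence $u_n$ is a Cauchy sequence in $C([0,T];H)$, and \eqref{energies} holds. Letting $n\to\infty$ in \eqref{key} for general $v\in\cT_\cR$ gives \eqref{VI}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{exist} (continued)]
Apply Lemma \ref{main} with $(\varphi_n,M_n,x_n)=(\varphi,M,x)$. In this case (iv) holds for every $v\in\cT$, and hence so do \eqref{key} and \eqref{VI}. Thus $y_\lambda$ converges to a variational solution, which is unique by Lemma \ref{unique}. The solutions of \eqref{yosida} are nonexpansive in $x$, and they are adapted if the data are progressively measurable. Both properties pass to the limit. A continuous adapted process is progressively measurable.
\end{proof}

\begin{proof}[Proof of Theorem \ref{conv}]
Apply Theorem \ref{exist} and \eqref{energies} to the $n$-th equation. This yields $\lambda_n\le1/n$ such that, in the notation of Lemma \ref{main},
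\[
\sup_t|u_n-y_n|+\|\varphi_n(\cdot,w_n)-\varphi_n(\cdot,y_n)\|_{L^1}\le1/n .
\]
Lemmas \ref{main} and \ref{unique} now give the first assertion. For the second, note that $|U_ny_n-Uy|\le|y_n-y|+|(U_n-U)y|$ and that $y$ has compact range in $H$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{gelfand}]
By \eqref{upper}, each $\varphi(t,\cdot)$ is continuous on $V$, and $u\mapsto\varphi(\cdot,u)$ is continuous from $L^p(V)$ to $L^1$. Since $y_\delta\to y$ in $L^p(V)$, (iii) holds with $V_0=V$.

Let $y$ be the variational solution, and let $v_k$ be given by Lemma \ref{follow} with $\eps=1/k$. For $g\in C_c^1((0,T);V)$ we have
\[
-1/k\le\cI(T;y,v_k+g)-\cI(T;y,v_k).
\]
The terms containing time derivatives in this difference add up to $-\int(g',y)\,dt$. Letting $k\to\infty$ and using the demicontinuity of $M$, we get
\[
\int_0^T(y,g')\,dt\le\int_0^T\big[\la M(y+g),g\ra+\varphi(t,y+g)-\varphi(t,y)\big]dt .
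\]
Replace $g$ by $rg$, divide by $r$ and let $r\downarrow0$. By convexity,
\[
\int_0^T\big[(y,g')-\la My,g\ra\big]dt\le\int_0^T\big[\varphi(t,y+g)-\varphi(t,y)\big]dt .
\]
The right side is bounded above on the unit ball of $L^p(V)$. Hence $y'\in L^{p'}(V')$, the inequality extends to all $g\in L^p(V)$, and $-y'-My\in\partial\varphi(t,y)$ a.e. Uniqueness in this class follows from the chain rule and monotonicity.

Finally, extend $y$ by $x$ for $t<0$. The process $y_\delta$ is adapted and absolutely continuous in $H$. It\^o's product rule for $(y_\delta,U^*e)$, together with \eqref{flow}, gives \eqref{ito} with $Uy_\delta$ and $-Uy_\delta'$ in place of $X$ and $\eta$. As $\delta\to0$, we have $y_\delta\to y$ in $C([0,T];H)$ and $y_\delta'\to y'$ in $L^{p'}(V')$. This proves \eqref{ito}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{counter}]
The idea is that a strong penalty keeps $X$ near a subspace, along which the noise carries it to infinite frequency in finite time.

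\emph{Step 1: the data.} Let $\{e_n,f_n\}_{n\ge0}$ be an orthonormal basis of $H$, and define $V$ by
\[
\|z\|^2=\sum_n4^n\big((z,e_n)^2+(z,f_n)^2\big).
\]
If $n\equiv j\pmod2$, put $B_je_n=2^nf_n$ and $B_jf_n=-2^ne_n$. Otherwise put $B_je_n=B_jf_n=0$. These operators have the stated properties. For $n\ge1$ let
\[
s_n=\frac{e_n+f_{n-1}}{\sqrt2},\qquad r_n=\frac{e_n-f_{n-1}}{\sqrt2},\qquad[z]^2=\sum_{n\ge1}4^n(z,r_n)^2\le4\|z\|^2,
\]
and set $\psi(z)=\|z\|^{p_1}+[z]^{p_2}$.

\emph{Step 2: rotations.} For $j\equiv n\pmod 2$ one computes
\[
B_js_n=2^{n-1}(s_{n+1}-r_{n+1}),\qquad B_js_{n+1}=-2^{n-1}(s_n+r_n).
\]
By a \emph{rotation of level $n$} we mean a time interval on which, for some $C^1$ function $\vartheta$,
\[
u=\cos\vartheta\,s_n+\sin\vartheta\,s_{n+1},\qquad\dot\beta_j=2^{1-n}\dot\vartheta\quad(j\equiv n),
\]
and the other component of $\beta$ is constant. On such an interval
\[
u'+\ell=\sum_j\dot\beta_jB_ju,\qquad\ell=-\dot\vartheta\,(\sin\vartheta\,r_n+\cos\vartheta\,r_{n+1}).
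\]
We have $(\ell,u)=0$, $[u]=0$, $\|u\|\le2^{n+1}$ and $|(\ell,z)|\le2^{-n}|\dot\vartheta|\,[z]$. By Young's inequality, for all $z\in V$,
\begin{equation}\label{defect}
\psi(u)-\psi(z)+(\ell,z-u)\le2^{(n+1)p_1}+(2^{-n}|\dot\vartheta|)^{p_2'} .
\end{equation}
The same holds with $(u,\ell)$ replaced by $(-u,-\ell)$.

\emph{Step 3: comparison with $u$.} Suppose that $[0,\tau]$ is a finite union of rotations along which $u$ is continuous, and that $u(0)=x$. Let $X$ be a weak solution. Let $\Pi_k$ be the orthogonal projection onto the span of $e_0,s_1,r_1,\dots,s_k,r_k$, and test \eqref{det} with $\Pi_kX$. As $k\to\infty$,
\[
\la\psi'(X),\Pi_kX\ra=p_1\|X\|^{p_1-2}\|\Pi_kX\|^2+p_2[X]^{p_2-2}[\Pi_kX]^2\uparrow\la\psi'(X),X\ra ,
\]
while $(B_jX,\Pi_kX)\to0$ with the integrable bound $\|X\|\,|X|$. Hence $\frac12|X|^2$ is absolutely continuous, with derivative $-\la\psi'(X),X\ra$. The path $u$ is finite dimensional, so it too can be used as a test function. By skew-symmetry and convexity,
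\begin{equation}\label{comp}
\tfrac12|X(t)-u(t)|^2\le\int_0^t\big[\psi(u)-\psi(X)+(\ell,X-u)\big]ds,\qquad t\le\tau .
\end{equation}
For a variational solution, \eqref{comp} is simply \eqref{VI} with $v=U^{-1}u$, continued as a constant after $\tau$.

\emph{Step 4: proof of (a).} Fix $\gamma$ with $p_1<\gamma<p_2$, and put
\[
\tau_n=2^{-\gamma n},\qquad c_n=\tau_n\big[2^{(n+1)p_1}+(3\cdot2^{-n}/\tau_n)^{p_2'}\big].
\]
Since $p_1<\gamma$ and $(\gamma-1)p_2'<\gamma$, the series $\sum c_n$ converges. Choose $m\ge1$ with $6\sum_{n\ge m}c_n\le\frac18$. Let $x=s_m$, $t_m=0$, $t_{n+1}=t_n+\tau_n$, $t_*=\lim t_n$ and $T=2t_*$.

On $[t_n,t_{n+1}]$ perform a rotation of level $n$ in which $\vartheta$ increases from $0$ to $\pi/2$, with $\dot\vartheta\le3/\tau_n$ and $\dot\vartheta=0$ at the endpoints. Starting from $\beta(0)=0$, this defines $\beta$ on $[0,t_*]$. Its variation on the $n$-th interval is $\pi2^{-n}$. Put $\beta(t)=\beta(T-t)$ for $t>t_*$.

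By \eqref{defect} and \eqref{comp}, every solution satisfies $|X(t_n)-s_n|\le\frac12$ for all $n\ge m$. Hence $|X(t_n)-X(t_{n+1})|\ge\sqrt2-1$, and $X$ is not continuous at $t_*$.

\emph{Step 5: proof of (b).} For $n>m$, let $\beta^n(0)=0$ and $\dot\beta^n=\dot\beta$ outside $[t_n,T-t_n]$. This interval has length between $2\tau_n$ and $4\tau_n$. On it, perform a rotation of level $n$ in which $\vartheta\equiv0$ if $n$ is even and $\vartheta$ increases from $0$ to $\pi$ if $n$ is odd. Again take $|\dot\vartheta|\le3/\tau_n$ and $\dot\vartheta=0$ at the endpoints. Then $\beta^n\in C^1$ and $\sup|\beta^n-\beta|\le C2^{-n}$. Weak solutions $X^n$ exist by the Galerkin and monotonicity method \cite[Ch.~2, \S1]{L}.

The comparison path for $\beta^n$ equals $u(t)$ on $[0,t_n]$ and $(-1)^nu(T-t)$ on $[T-t_n,T]$. The integral of the right side of \eqref{defect} along it is at most $2\sum_{k\ge m}c_k+4c_n\le\frac18$. So \eqref{comp} gives $|X^n(t)-(-1)^nu(T-t)|\le\frac12$ on $[T-\tau_m,T]$. Since $|u|=1$,
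\[
(-1)^n\int_{T-\tau_m}^T\big(X^n(t),u(T-t)\big)\,dt\ge\tau_m/2 .
\]
Therefore $X^n$ does not converge weakly.
\end{proof}

\begin{proof}[Proof of Corollary \ref{rds}]
The resolvent commutes with unitary conjugation. So $X_\lambda=Uy_\lambda$ is the unique solution of
\[
X_\lambda(t)=U(t)x-\int_0^tU(t)U(s)^{-1}A_\lambda X_\lambda(s)\,ds,
\]
where $A_\lambda$ is the Lipschitz continuous Yosida approximation of $A$. These solutions form a measurable cocycle of nonexpansive maps. By Theorem \ref{exist}, so does their limit.
\end{proof}

\section{Examples}

In this section $\cO$ is a bounded open subset of $\R^d$ or the torus $\T^d$. We take $V=H=L^2(\cO)$ and $M=0$.

By a \emph{flow} we mean a family of $C^1$ diffeomorphisms $\Phi_t$ of $\R^d$ (or $\T^d$) such that $\Phi_0=\mathrm{id}$, each $\Phi_t$ preserves $\cO$ and Lebesgue measure on $\cO$, and $t\mapsto\Phi_t$ is continuous in $C^1(\overline\cO)$. Convergence of flows means convergence in $C([0,T];C^1(\overline\cO))$. The operators $U(t)z=z\circ\Phi_t^{-1}$ are unitary. If $\Phi^n\to\Phi$, then $U_n(t)^{\pm1}z\to U(t)^{\pm1}z$ uniformly in $t$ for each $z\in H$.

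Let $b_1,\dots,b_N$ be smooth vector fields with bounded derivatives that are divergence free in $\cO$ and whose flows preserve $\cO$. For a smooth boundary, the last condition means that they are tangent to it. For each geometric rough path $\beta$, the equation
\begin{equation}\label{char}
d\Phi_t=-\sum_jb_j(\Phi_t)\circ d\beta_j
\end{equation}
defines a flow. This flow depends continuously on $\beta$ in $C([0,T];C^k(\overline\cO))$ for every $k$ \cite[Ch.~11]{FV}. Dyadic piecewise linear interpolations of Brownian motion converge almost surely, as rough paths, to its Stratonovich lift \cite[Ch.~13]{FV}. In the Brownian case, It\^o's formula gives \eqref{flow} with $B_j=b_j\cdot\nabla$ and $\mathcal S=C_c^\infty(\cO)$.

Each convergence statement below therefore contains an almost sure Wong--Zakai theorem, as well as continuity with respect to a rough driver.

\subsection{The total variation flow and other singular diffusions}
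Consider
\begin{equation}\label{ex1}
dX\in\operatorname{div}\big(a^\top\partial W(a\nabla X)\big)\,dt+\sum_jb_j\cdot\nabla X\circ d\beta_j .
\end{equation}
Here $a$ is a continuous field of invertible matrices on $\overline\cO$. The integrand $W\colon\R^d\to[0,\infty)$ is convex and satisfies
\begin{equation}\label{doubling}
W(\zeta')\le C(1+W(\zeta))\qquad\text{whenever }|\zeta'|\le2|\zeta| .
\end{equation}
This allows $|\zeta|^r$ for $1\le r<\infty$, any norm, $\sqrt{1+|\zeta|^2}$, and all the integrands of \cite{T}.

Let $\mathcal L=C_c^1(\cO)$ for Dirichlet conditions. For Neumann or periodic conditions, let $\mathcal L$ consist of the restrictions to $\cO$ of all $C^1$ functions. The potential $\psi$ is the lower semicontinuous envelope in $L^2(\cO)$ of $\int_\cO W(a\nabla u)\,d\xi$, $u\in\mathcal L$. Given a flow, put $G_t=(a\circ\Phi_t)(D\Phi_t)^{-\top}$.

\begin{Theorem}\label{domain}
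For every flow $\Phi$ and every $x\in L^2(\cO)$, equation \eqref{ex1} has a unique variational solution $X\in C([0,T];L^2(\cO))$. If $\Phi^n\to\Phi$ and $x_n\to x$, then
\[
X_n\to X\ \text{ in }C([0,T];L^2(\cO)),\qquad\psi(X_n)\to\psi(X)\ \text{ in }L^1(0,T).
\]
If $x_n=x$ and $\kappa_n=\sup_{t,\xi}|G_t^n-G_t|$, then for large $n$
\begin{equation}\label{rate}
\sup_t|X_n(t)\circ\Phi^n_t-X(t)\circ\Phi_t|^2\le C\kappa_n(1+|x|^2).
\end{equation}
\end{Theorem}

\begin{proof}
The operators $U(t)^{\pm1}$ preserve $\mathcal L$. By a change of variables, $\varphi(t,\cdot)$ is the envelope of $\int_\cO W(G_t\nabla z)\,d\xi$, $z\in\mathcal L$. Hypotheses (i) and (ii) are clear.

Let $Q$ be a matrix with $|Q-I|\le\kappa$, where $0<\kappa\le1$. Then $Q\zeta=(1-\kappa)\zeta+\kappa\zeta'$ with $|\zeta'|\le2|\zeta|$. Convexity and \eqref{doubling} give
\[
1+W(Q\zeta)\le(1+C\kappa)(1+W(\zeta)).
\]
Put $\bar\varphi=|\cO|+\varphi$, and apply this with $Q=G_tG_s^{-1}$. Passing to envelopes, we find a function $\mu$ with $\mu(0+)=0$ such that, for small $\delta$,
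\[
\bar\varphi(t,\cdot)\le(1+\mu(\delta))\,\bar\varphi(s,\cdot)\qquad\text{if }|t-s|\le\delta .
\]
In the same way, for large $n$,
\begin{equation}\label{close}
\bar\varphi_n\le(1+C\kappa_n)\bar\varphi,\qquad\bar\varphi\le(1+C\kappa_n)\bar\varphi_n .
\end{equation}

Take $K=H$, $V_0=\mathcal L$ and $\cR=\{I\}$. For $y\in\cE$, extended by $z\in\mathcal L$, Jensen's inequality gives
\[
\bar\varphi(t,y_\delta(t))\le\frac{1+\mu(\delta)}\delta\int_{t-\delta}^t\bar\varphi(s^+,y(s))\,ds .
\]
The right side converges to $\bar\varphi(t,y(t))$ in $L^1(0,T)$, which proves (iii). Hypothesis (iv) follows from \eqref{close} and the weak lower semicontinuity of $\varphi(t,\cdot)$. So Theorems \ref{exist} and \ref{conv} apply.

To prove \eqref{rate}, let $y_\lambda,y_{n,\lambda}$ be the Yosida solutions with the same $\lambda$, and let $w_\lambda,w_{n,\lambda}$ be their images under the resolvents. By \eqref{Lambda} and \eqref{close},
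\begin{align*}
\tfrac12\tfrac d{dt}|y_\lambda-y_{n,\lambda}|^2&\le(\varphi-\varphi_n)(t,w_{n,\lambda})+(\varphi_n-\varphi)(t,w_\lambda)\\
&\le C\kappa_n\big(\bar\varphi_n(t,w_{n,\lambda})+\bar\varphi(t,w_\lambda)\big).
\end{align*}
By \eqref{basic} with $v=0$, the last bracket has integral at most $C(1+|x|^2)$. Let $\lambda\to0$.
\end{proof}

For the total variation flow, the solution also satisfies an It\^o equation.

\begin{Corollary}
Let $W(\zeta)=|\zeta|$ and $a=I$, and let $\Phi$ be the Brownian flow \eqref{char}. There is a progressively measurable vector field $\sigma$ with $|\sigma|\le1$ such that \eqref{ito} holds with $\eta=-\operatorname{div}\sigma$ for all $e\in C_c^\infty(\cO)$. Moreover, almost surely,
\[
\tfrac12|X(t)|^2+\int_0^t\psi(X)\,ds=\tfrac12|x|^2\qquad\forall t\in[0,T].
\]
\end{Corollary}

\begin{proof}
Let $\eta_\lambda=-Uy_\lambda'$, so that $\eta_\lambda\in\partial\psi(Uw_\lambda)$. Since $\psi$ is a seminorm on its domain,
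\[
(\eta_\lambda,Uw_\lambda)=\psi(Uw_\lambda),\qquad(\eta_\lambda,e)\le\|\nabla e\|_{L^1}.
\]
The first relation gives $\frac12\frac d{dt}|y_\lambda|^2+\lambda|\eta_\lambda|^2+\varphi(t,w_\lambda)=0$. The energy identity now follows from \eqref{energies}.

By the second relation, $\nabla e\mapsto\mathbb E\int_0^T(\eta_\lambda,e)\,dt$ has norm at most $1$ on the gradients of simple progressively measurable $C_c^\infty(\cO)$-valued processes, viewed as a subspace of $L^1([0,T]\times\Omega\times\cO;\R^d)$. The Hahn--Banach theorem gives a progressively measurable $\sigma_\lambda$ with $|\sigma_\lambda|\le1$ and $\eta_\lambda=-\operatorname{div}\sigma_\lambda$. By It\^o's product rule, $Uy_\lambda$ and $\eta_\lambda$ satisfy \eqref{ito}. Let $\lambda\to0$ along a sequence for which $\sigma_\lambda$ converges weakly-star.
\end{proof}

\subsection{Arbitrary convex integrands on the torus}\label{sec:torus}
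Let $\cO=\T^d$ and consider
\begin{equation}\label{ex2}
dX\in\operatorname{div}\partial W(t,\nabla X)\,dt+\sum_jb_j\cdot\nabla X\circ d\beta_j .
\end{equation}
We assume only that $W(t,\cdot)\colon\R^d\to\R$ is convex and that $W(\cdot,\zeta)\in L^1(0,T)$ for each $\zeta$. On the torus, an affine term in $W$ changes the energy only by a constant. So we may normalize $W\ge0$ and $W(t,0)=0$. By convexity, $W_r(t)=\sup_{|\zeta|\le r}W(t,\zeta)$ is integrable for every $r$.

The potential $\psi(t,\cdot)$ is the lower semicontinuous envelope in $L^2$ of $\int W(t,\nabla u)\,d\xi$, taken over Lipschitz functions $u$. The integrand may be degenerate, anisotropic, nonsymmetric and of arbitrarily fast growth. In particular, Theorem \ref{counter} has no counterpart for these equations.

\begin{Theorem}\label{torus}
Let $\Phi$ be a flow on $\T^d$ that is bounded in $C^2$. For every $x\in L^2(\T^d)$, the Yosida approximations of \eqref{ex2} converge in $C([0,T];L^2)$ to a variational solution $X$, and $x\mapsto X(t)$ is nonexpansive. If $x\in L^\infty$, then $X$ is bounded and is the only bounded variational solution. If $\Phi^n$ are flows of the same kind, $\Phi^n\to\Phi$ and $x_n\to x$ in $L^2$, then $X_n\to X$ in $C([0,T];L^2)$.
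\end{Theorem}

\begin{proof}
Let $\rho_\eps$ be a smooth even mollifier, supported in the ball of radius $\eps$, with nonnegative Fourier transform. The functional $u\mapsto\int W(t,\nabla\rho_\eps*u)\,d\xi$ is continuous on $L^2$. By Jensen's inequality it lies below $\psi(t,\cdot)$. Therefore
\begin{equation}\label{moll}
\psi(t,u)=\lim_{\eps\to0}\int W(t,\nabla\rho_\eps*u)\,d\xi .
\end{equation}
So $\psi$ is measurable and equals the integral on Lipschitz functions, and (i) and (ii) hold.

Truncation at height $L$ does not increase $\psi$, and hence does not increase $\varphi$. Since $J_\lambda(t)u$ is the unique minimizer of $\varphi(t,w)+|w-u|^2/(2\lambda)$, the set $K=\{u:\|u\|_\infty\le L\}$ is invariant. We take $V_0=H$ and let $\cR$ consist of the operators $Rz=\theta\rho_\eps*z$ with $0<\theta<1$ and small $\eps>0$.

\emph{Verification of (iii).} Fix $t$ and $z\in K$, and put $\Psi=\Phi_t^{-1}$ and $Z=z\circ\Psi$. Then $U(t)Rz=\theta PZ$, where $P$ is the integral operator with kernel
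\[
k(\xi,\xi')=\rho_\eps(\Psi(\xi)-\Psi(\xi')).
\]
As $\Psi$ preserves measure, $k$ is a probability density in each variable. Let $E$ be the integral operator with kernel
\[
(\nabla_\xi+\nabla_{\xi'})k=\big(D\Psi(\xi)-D\Psi(\xi')\big)^\top\nabla\rho_\eps(\Psi(\xi)-\Psi(\xi')).
\]
For smooth $Y$, integration by parts gives $\nabla PY=P\nabla Y+EY$. In particular $E1=0$.

The kernel of $E$ is bounded by $C\eps^{-d}$ and vanishes unless $|\Psi(\xi)-\Psi(\xi')|\le\eps$. Hence
\begin{equation}\label{commutator}
|EZ(\xi)|\le C\eps^{-d}\int_{|b|\le\eps}|z(\Psi(\xi)-b)-z(\Psi(\xi))|\,db,
\end{equation}
with $C$ independent of $t$ and $\eps$. Thus $\|EZ\|_\infty\le CL$, and $EZ\to0$ in $L^1$ as $\eps\to0$.

By convexity and Jensen's inequality, for smooth $Y$,
\[
\int W(t,\theta\nabla PY)\,d\xi\le\int W(t,\nabla Y)\,d\xi+\int W\Big(t,\frac\theta{1-\theta}EY\Big)d\xi .
\]
Take $Y=\rho_{1/m}*Z$ and let $m\to\infty$. By \eqref{moll},
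\begin{equation}\label{almost}
\varphi(t,Rz)\le\varphi(t,z)+\int W\Big(t,\frac\theta{1-\theta}EZ\Big)d\xi .
\end{equation}

Now let $y\in\cE$ be $K$-valued, and use \eqref{almost} with $z=y(t)$. We have $W(t,\zeta)\le W_r(t)|\zeta|/r$ for $|\zeta|\le r$. So, for fixed $\theta$, \eqref{commutator} and dominated convergence show that the last term tends to $0$ in $L^1(0,T)$ as $\eps\to0$.

For fixed $R$, the functions $Ry_\delta(t)$ converge boundedly in $C^1$ to $Ry(t)$ for a.e.\ $t$. Hence $\varphi(t,Ry_\delta)\to\varphi(t,Ry)$ in $L^1(0,T)$ as $\delta\to0$. Choosing first $\theta_k\uparrow1$, then $\eps_k$, and then $\delta_k$, we obtain \eqref{nogap}.

\emph{Verification of (iv).} If $z_n\rightharpoonup z$, then $U_n(t)z_n\rightharpoonup U(t)z$, and $\psi(t,\cdot)$ is weakly lower semicontinuous. A path $v\in\cT_\cR$ is bounded in $C^2$. So $\nabla(U_nv)\to\nabla(Uv)$ uniformly, and $\varphi_n(\cdot,v)\to\varphi(\cdot,v)$ in $L^1(0,T)$.

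Since $L$ is arbitrary, Theorems \ref{exist} and \ref{conv} give the assertions for bounded data. The Yosida solutions are nonexpansive in $x$, uniformly in $\lambda$ and $n$. So both convergence statements extend to $x\in L^2$ by density. For such $x$, inequality \eqref{VI} follows from \eqref{basic} and Fatou's lemma.
\end{proof}

\appendix
\section{Monotone operators}

\noindent\emph{The resolvent.} Let $G\colon V\to V'$ be bounded, hemicontinuous and monotone; it is then demicontinuous. Let $\phi$ be convex and lower semicontinuous, with $\phi(0)<\infty$ and $(\la Gw,w\ra+\phi(w))/\|w\|\to\infty$ as $\|w\|\to\infty$. Then $G+\partial\phi$ is onto $V'$ \cite[Ch.~2, \S8]{L}.

By (ii), this applies to $G=M(t)+\lambda^{-1}I$ and $\phi=\varphi(t,\cdot)$ for $\lambda\le1/C$. Hence $\Lambda(t)$ is maximal monotone in $H$. Consequently \cite[Ch.~II]{Br73}, for all $\lambda>0$ the resolvent $J_\lambda(t)$ is nonexpansive, the operator $\Lambda_\lambda=\lambda^{-1}(I-J_\lambda)$ is monotone and Lipschitz, and $|\Lambda_\lambda u|$ is nonincreasing in $\lambda$. Taking $v=0$ in \eqref{Lambda} gives $|J_\lambda(t)0|^2\le4\lambda h(t)$ for $\lambda\le1/(2C)$. So $\Lambda_\lambda(\cdot)0\in L^2(H)$ for every $\lambda$.

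\medskip\noindent\emph{Measurability.} Over a complete $\sigma$-finite measure space, a closed-valued multifunction into a separable Banach space, with nonempty values and measurable graph, has a pointwise dense sequence of measurable selections \cite[Ch.~III]{CV}. Apply this to the epigraphs of $\varphi(t,\cdot)$. Then \eqref{Lambda} reduces to countably many measurable conditions. So $t\mapsto J_\lambda(t)u$ has a measurable graph and is therefore measurable. The same argument applies on $[0,T]\times\Omega$ with the completed progressive $\sigma$-field.

\medskip\noindent\emph{The Yosida equation.} Equation \eqref{yosida} is equivalent to
\[
y_\lambda(t)=e^{-t/\lambda}x+\lambda^{-1}\int_0^te^{-(t-s)/\lambda}J_\lambda(s)y_\lambda(s)\,ds .
\]
Picard iteration gives a unique solution. It stays in $K$ if $x\in K$, and it is adapted if the data are progressively measurable. By the monotonicity of $\Lambda_\lambda$, it is nonexpansive in $x$.

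\medskip\noindent\emph{The chain rule.} If $y\in L^p(V)\cap W^{1,p'}(V')$, then $y\in C([0,T];H)$ and $|y|^2$ is absolutely continuous with derivative $2\la y',y\ra$ \cite[Ch.~2]{L}. This needs conjugate exponents, and the class $L^{p_1}(V)\cap W^{1,p_2'}(V')$ used in \cite{BBHT} has them only when $p_1=p_2$.

\end{document}
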